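\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\pa}{\Sym((312,213))}
\newcommand{\pb}{\Sym(2413|_{2,2})}

\title{A short proof of the bijection between higher dimensional floorplans and $d$-permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $D$-floorplan is a partition of a $D$-dimensional box into smaller boxes in which the separating walls are rectangular and never cross. Bonichon, Muller and Tanasa proved that the $2^{d-1}$-floorplans with $n$ blocks, up to weak equivalence, correspond bijectively to the $d$-permutations of size $n$ that avoid two families of patterns.

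In this paper, we give a short and self-contained proof of their theorem. Both kinds of objects are encoded by the same edge colourings of the complete graph, and each family of patterns becomes a one-line condition on the colours. The floorplan of a $d$-permutation is then given by a closed formula, which replaces the insertion algorithm and the case analysis of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{mosaic floorplan} is a tiling of a rectangle by rectangles, called \emph{blocks}, in which no two separating segments cross. One usually retains only which blocks lie to the left of, or below, which others. Ackerman, Barequet and Pinter~\cite{ABP} found a direct bijection from the resulting classes to Baxter permutations: remove the blocks one by one from a corner, do the same from an adjacent corner, and compare the two orders. The removal operation goes back to~\cite{Hong}.

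In higher dimensions, permutations give way to \emph{$d$-permutations}, which are sets of $n$ points of $[n]^d$ with no repeated value in any coordinate. Asinowski and Mansour~\cite{AM} matched the separable $d$-permutations with the guillotine partitions of dimension $2^{d-1}$, and Bonichon and Morel~\cite{BM} studied vincular patterns and a Baxter class in this setting. Bonichon, Muller and Tanasa~\cite{BMT} then extended the bijections of both~\cite{ABP} and~\cite{AM} to all $2^{d-1}$-floorplans (Theorem~\ref{thm:main} below). Theirs is the only earlier proof that we know of. Its longest part is surjectivity, for which the blocks are inserted one at a time and a five-part induction hypothesis is maintained by going through $28$ configurations of four points.

The new proof rests on two ideas. The first is to colour each pair of blocks by the axis along which they are comparable, and each pair of points by their relative direction. The forbidden patterns then turn into two short conditions (C1) and (C2) on the colouring, as summarised in Table~\ref{tab:dictionary}.

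The second is to write down the floorplan of a colouring at once. Start from the unit cube $[b-1,b]^D$ and extend it both ways along each axis $j$, stopping just before the first index that is joined to $b$ in colour $j$. By (C1) the resulting boxes tile $[0,n]^D$, and by (C2) the tiling is a floorplan with the prescribed colouring. This verification needs no induction and no list of configurations.

\begin{table}[!htb]
\centering
\begin{tabular}{|c|c|c|}
\hline
Floorplan & Colouring & $d$-permutation\\
\hline\hline
block & element of $[n]$ & point\\ \hline
axis & colour & positive direction\\ \hline
every corner orders the blocks & (C1) & avoids $\pa$\\ \hline
facing blocks are comparable & (C2) & avoids $\pb$\\ \hline
\end{tabular}
\caption{The dictionary used in the proof.}
\label{tab:dictionary}
\end{table}

Several ingredients have precedents. Colourings satisfying (C1) are the \emph{transitive colourings} of Berenstein, Greenstein and Li, studied in~\cite{Adin}. In the plane, our formula gives the known diagonal representative of a floorplan~\cite{LR,ACFF}, and it records the same data as the twin binary trees of~\cite{DG}. The definitions and the two mappings are those of~\cite{BMT}. Lemmas~\ref{lem:delete} and~\ref{lem:compare} also correspond to statements of that paper, and we prove them in full. No result from the literature is assumed, not even the planar case.

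\section{Preliminaries on floorplans}
\label{sec:prelim}

In this section we recall the geometric definitions and establish the properties of block deletion. The dimension $D\ge2$ is arbitrary, and $[n]=\{1,\dots,n\}$.

\subsection{Floorplans in dimension \texorpdfstring{$D$}{D}}

A \emph{box} is a product $A=\prod_{j=1}^D[\ell_j(A),u_j(A)]$ with $\ell_j(A)<u_j(A)$ for all $j$. A \emph{facet of axis $j$} is a product of the same kind whose $j$-th interval is a single point, and its interior is taken within its hyperplane. A box has a \emph{lower} and an \emph{upper} facet of each axis. Two boxes $A,B$ have disjoint interiors if and only if some axis $j$ \emph{separates} them, that is, $u_j(A)\le\ell_j(B)$ or $u_j(B)\le\ell_j(A)$.

Consider a partition of a bounding box into finitely many boxes with disjoint interiors, called \emph{blocks}. After rescaling, we may take the bounding box to be $[0,1]^D$. For $0<t<1$, the union of the block facets lying in the hyperplane $x_j=t$, if it is not empty, is a \emph{border} of axis $j$. A border meets the interior of no block. It is tiled by the upper facets that it contains, and also by the lower ones.

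\begin{definition}
The partition is \emph{generic} if each border is a facet. It is a \emph{$D$-floorplan} if, in addition, no two borders \emph{cross}, meaning that their interiors meet.
\end{definition}

\subsection{Direction relations and equivalence}

For two blocks, write $A\mid_j B$ if $u_j(A)=\ell_j(B)$, and call $A$ and $B$ \emph{neighbours along $j$}. They face the same border but need not touch. The \emph{direction relation} $\prec_j$ is the transitive closure of $\mid_j$. Since $A\prec_j B$ implies $u_j(A)\le\ell_j(B)$, it is a strict partial order.

\begin{definition}
Two $D$-floorplans are \emph{(weakly) equivalent} if some bijection between their blocks preserves each of $\prec_1,\dots,\prec_D$ in both directions.
\end{definition}

A class of floorplans is thus identified with its list of direction relations, up to renaming the blocks. Crossings can be detected from neighbours alone.

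\begin{lem}\label{lem:tatami}
A generic partition is a floorplan if and only if no two blocks are neighbours along two different axes.
\end{lem}

\begin{proof}
Let $A,B$ be neighbours across both $x_j=s$ and $x_k=t$. The border in $x_j=s$ is a facet containing a facet of each block, so $t$ is interior to its $k$-th interval, and the same holds with the two axes exchanged. The two borders therefore cross at the point obtained from the centre of $A$ by setting $x_j=s$ and $x_k=t$.

Conversely, let borders of axes $j$ and $k$ cross at $p$. For small $\varepsilon>0$, the points $p-\varepsilon(1,\dots,1)$ and $p+\varepsilon(1,\dots,1)$ are interior to blocks $A$ and $B$ that contain $p$. Near $p$, the hyperplanes $x_j=p_j$ and $x_k=p_k$ lie in the borders, so they cut neither block. Hence $A\mid_jB$ and $A\mid_kB$.
\end{proof}

\subsection{Block deletion and peeling orders}

Let $\mP$ be a floorplan with at least two blocks, let $q\in\{0,1\}^D$ be a corner of the cube, and let $B$ be the block containing $q$. A facet of $B$ is \emph{shifting} if it is an entire border. To \emph{delete} $B$, we slide such a facet until it reaches $q$, stretching the blocks on its other side.

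\begin{lem}\label{lem:delete}
The block $B$ has exactly one shifting facet. Deleting $B$ gives a floorplan, in which the direction relations between the remaining blocks are unchanged.
\end{lem}

\begin{proof}
After reflections, $q$ is the origin and $B=\prod_k[0,s_k]$. The set $J=\{j:s_j<1\}$ is not empty. For $j\in J$, let $W_j$ be the border in $x_j=s_j$. For distinct $j,k\in J$, write $j\to k$ if $W_j$ has points with $x_k>s_k$. The upper facet of axis $j$ of $B$ is shifting exactly when no arrow leaves $j$. We cannot have both $j\to k$ and $k\to j$, since $W_j$ and $W_k$ would cross.

Every nonempty $S\subseteq J$ has an element with arrows to all the other elements of $S$. Indeed, for small $\varepsilon>0$, the point with $x_k=s_k+\varepsilon$ for $k\in S$ and $x_k=s_k-\varepsilon$ for $k\notin S$ is interior to a block $C\ne B$. An axis $j$ separating $B$ from $C$ must lie in $S$ and satisfy $\ell_j(C)=s_j$. Then $W_j$ contains a facet of $C$, while $u_k(C)>s_k$ for all $k\in S$. Removing such elements from $J$ one at a time, we list $J$ so that each element has arrows to all later elements, hence to no earlier one. The last element gives the unique shifting facet.

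Let $j$ be this last element. Then $B$ is the only block with $u_j=s_j$, and the lower facets of the blocks with $\ell_j=s_j$ tile its shifting facet. Deletion replaces $\ell_j=s_j$ by $0$ in these \emph{stretched} blocks and changes no other endpoint. The result is a partition with the same relations $\mid_k$ between the remaining blocks. No chain of neighbours passes through $B$, because $\ell_k(B)=0$ for all $k$, so the relations $\prec_k$ are unchanged too.

By Lemma~\ref{lem:tatami}, it remains to check genericity. The border $W_j$ disappears and the other borders of axis $j$ are untouched. Let $W$ be a border in $x_k=t$, with $k\ne j$. If $t>s_k$, it is untouched as well. If $t=s_k$, it loses a facet of $B$, which the stretched blocks cover again. If $t<s_k$, it changes only if it contains a facet of a stretched block. In that case its $j$-th interval begins at $s_j$, because $W$ is a facet avoiding the interior of $B$. All the block facets in $W$ that reach $x_j=s_j$ are then stretched, so $W$ becomes a facet whose $j$-th interval begins at $0$.
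\end{proof}

Repeated deletion at a fixed corner $q$ lists the blocks in a total order, ending with the block that survives. This is the \emph{peeling order} from $q$. The proof of (a) below follows~\cite[Lemma~5.1]{BMT}.

\begin{lem}\label{lem:compare}
Let $A,B$ be distinct blocks of a floorplan.
\begin{itemize}
\item[(a)] They are comparable for exactly one of the relations $\prec_j$.
\item[(b)] If $A\prec_jB$, then $A$ comes before $B$ in the peeling order from $q$ if and only if $q_j=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) As long as some corner of the cube lies in a third block, delete that block. By Lemma~\ref{lem:delete}, we may thus assume that every corner lies in $A$ or $B$. Some axis $j$ separates them, say $u_j(A)\le\ell_j(B)$. The corners with $x_j=0$ then lie in $A$, and the others lie in $B$. Along any axis $k\ne j$ both blocks span $[0,1]$, so they are incomparable for $\prec_k$. A line parallel to axis $j$ and in general position runs from $A$ to $B$ through successive neighbours, so $A\prec_jB$.

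(b) Peel until one of the two blocks contains $q$. We still have $u_j(A)\le\ell_j(B)$, so this block is $A$ if $q_j=0$ and $B$ if $q_j=1$.
\end{proof}

\section{The bijection between floorplans and \texorpdfstring{$d$}{d}-permutations}
\label{sec:bijection}

In this section $d\ge2$ and $D=2^{d-1}$.

\subsection{Definition of the two mappings}

A \emph{$d$-permutation} of size $n$ is a tuple $\bpi=(\pi_1,\dots,\pi_{d-1})$ of permutations of $[n]$. With $\pi_0$ the identity, its \emph{points} are $p_a=(\pi_0(a),\dots,\pi_{d-1}(a))$ for $a\in[n]$. For $a<b$, the sign vector of $p_b-p_a$ begins with $+1$. The $D$ vectors of $\{+1,-1\}^d$ that begin with $+1$ are the \emph{positive directions}.

For an axis $j\in[D]$, let $q^0_jq^1_j\cdots q^{d-1}_j$ be the binary expansion of $j-1$ with $d$ digits, the most significant first. The \emph{canonical corners} are $q^i=(q^i_1,\dots,q^i_D)$ for $0\le i<d$. Thus $q^0$ is the origin, and $q^i$ alternates runs of $2^{d-1-i}$ zeros and ones. Attaching to $j$ the vector $((-1)^{q^i_j})_{0\le i<d}$ matches the axes with the positive directions.

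For $a<b$, let $c_{\bpi}(a,b)$ be the axis matched with the sign vector of $p_b-p_a$. In other words, it is the unique axis $j$ such that
\begin{equation}\label{eq:digits}
\pi_i(a)<\pi_i(b)\iff q^i_j=0\qquad\text{for all }0\le i<d.
\end{equation}
In particular, $c_{\bpi}$ determines $\bpi$.

\begin{definition}
For a $D$-floorplan $\mP$, the $d$-permutation $\phi(\mP)$ has one point per block, whose coordinate $i$ is the rank of the block in the peeling order from $q^i$.

For a $d$-permutation $\bpi$, the list $\psi(\bpi)$ consists of $D$ partial orders on its points. In the $j$-th one, $p_a$ precedes $p_b$ when $a<b$ and $c_{\bpi}(a,b)=j$.
\end{definition}

\subsection{Forbidden patterns and statement of the theorem}

We spell out the two families of patterns, in the notation of~\cite{BM,BMT}.

\begin{definition}
A $d$-permutation $\bpi$ \emph{contains} a pattern of $\pa$ if three of its points, restricted to three coordinates, are order-isomorphic to an image of $\{(1,3,2),(2,1,1),(3,2,3)\}$ under a symmetry of the cube $[3]^3$.

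A permutation $\sigma$ \emph{contains} a pattern of $\pb$ if there are positions $a<b<b+1<e$ at which it is order-isomorphic to $2413$ or $3142$, with $|\sigma(a)-\sigma(e)|=1$. A $d$-permutation contains such a pattern if one of its projections $\pi_i\pi_h^{-1}$, with $0\le h<i<d$, does.

The set of $d$-permutations of size $n$ that avoid both families is denoted by $F_n^{d-1}$.
\end{definition}

\begin{thm}[{\cite[Theorem~4.1]{BMT}}]\label{thm:main}
The mapping $\phi$ is a bijection from the equivalence classes of $2^{d-1}$-floorplans with $n$ blocks onto $F_n^{d-1}$, and its inverse is $\psi$.
\end{thm}

\section{Proof of the theorem}
\label{sec:proof}

The proof has three parts.
\begin{itemize}
\item We translate the forbidden patterns into two conditions on a colouring.
\item We check that the colouring of a floorplan satisfies these conditions.
\item We give a formula for a floorplan with any prescribed colouring of this kind.
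\end{itemize}
The last two parts hold in every dimension $D\ge2$.

\begin{definition}
A \emph{colouring} assigns a colour $c(a,b)\in[D]$ to each pair $a<b$ in $[n]$. We write $a<_jb$ when $a<b$ and $c(a,b)=j$. A \emph{Baxter colouring} is one such that
\begin{itemize}
\item[(C1)] $c(a,e)\in\{c(a,b),c(b,e)\}$ whenever $a<b<e$;
\item[(C2)] $a<_j b+1$ and $b<_j e$ together imply $a<_j e$.
\end{itemize}
A colouring \emph{carries} a permutation $\sigma$ of $[n]$ if no inversion of $\sigma$ has the same colour as a non-inversion.
\end{definition}

Note that (C1) makes each relation $<_j$ transitive.

\begin{lem}\label{lem:patterns}
\leavevmode
\begin{itemize}
\item[(a)] A $d$-permutation $\bpi$ avoids $\pa$ if and only if $c_{\bpi}$ satisfies \textup{(C1)}.
\item[(b)] If $\bpi\in F_n^{d-1}$, then $c_{\bpi}$ is a Baxter colouring.
\item[(c)] A permutation carried by a Baxter colouring avoids $\pb$.
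\end{itemize}
\end{lem}

\begin{proof}
(a) Each of $(1,3,2)$, $(2,1,1)$, $(3,2,3)$ is the middle point in one coordinate. This property is invariant under symmetries, and it characterises the pattern up to reflections, since the middle point determines the order in a coordinate up to reversal. So $\bpi$ contains a pattern of the family exactly when it has three points each of which is the middle one in some coordinate. For $a<b<e$, the point $p_b$ is the middle one in coordinate $0$. The point $p_a$ is the middle one in some coordinate if and only if $c_{\bpi}(a,e)\ne c_{\bpi}(a,b)$, and $p_e$ is if and only if $c_{\bpi}(a,e)\ne c_{\bpi}(b,e)$.

For (b) and (c), split the pairs of a quadruple $a<b<b+1<e$ into
\[
X=\{(a,b+1),\,(b,b+1),\,(b,e)\}\quad\text{and}\quad Y=\{(a,b),\,(a,e),\,(b+1,e)\}.
\]
A permutation reads $2413$ or $3142$ on the quadruple exactly when its inversions among these six pairs form the set $X$ or the set $Y$.

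(b) Condition (C1) holds by (a). Suppose that (C2) fails, so that $a<_jb+1$, $b<_je$ and $a<_ke$ with $k\ne j$. Then $a<b<b+1<e$. Applying (C1) to $(a,b,e)$, $(a,b+1,e)$ and $(a,b,b+1)$ in turn, we find that all of $Y$ has colour $k$ and all of $X$ has colour $j$. Choose $i$ with $q^i_j\ne q^i_k$. By~\eqref{eq:digits}, $\pi_i$ reads $2413$ or $3142$ on the quadruple. Now run through the values from $\pi_i(a)$ to $\pi_i(e)$. Each lies to the left of position $b$ or to the right of position $b+1$, the first on the left and the last on the right. So some value on the left is immediately followed by one on the right. Taking their positions as the new $a$ and $e$ gives a pattern of $\pb$ in $\pi_i$, a contradiction.

(c) If the permutation reads $2413$ or $3142$ on the quadruple, then no pair of $X$ shares its colour with a pair of $Y$. Applied to $(a,b,b+1)$ and $(b,b+1,e)$, condition (C1) shows that all of $X$ has one colour. By (C2) the pair $(a,e)\in Y$ has this colour too, a contradiction.
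\end{proof}

Given a floorplan $\mP$, name its blocks $1,\dots,n$ in the peeling order from the origin. By Lemma~\ref{lem:compare}, this order is the union of the direction relations, and for $a<b$ there is a unique axis $j$ with $a\prec_jb$. Set $c_{\mP}(a,b)=j$. The relations $<_j$ of this colouring are the direction relations of $\mP$. Hence \emph{two floorplans are equivalent if and only if they have the same colouring}.

\begin{lem}\label{lem:floorplan}
For every floorplan $\mP$, the colouring $c_{\mP}$ is a Baxter colouring.
\end{lem}

\begin{proof}
Suppose that $a<b<e$ and that $j=c_{\mP}(a,e)$ differs from $c_{\mP}(a,b)$ and $c_{\mP}(b,e)$. Peel from the corner whose only nonzero coordinate is the $j$-th. By Lemma~\ref{lem:compare}(b), $a$ comes before $b$, $b$ before $e$, and $e$ before $a$, which is absurd. This proves (C1).

Now let $a\prec_jb+1$ and $b\prec_je$. If $a=b$ or $a\prec_jb$, then $a\prec_je$. Otherwise (C1) gives $b\prec_jb+1$, and then $b\mid_jb+1$ because the two blocks are consecutive. Let $a'\mid_jb+1$ be the last step of a chain of neighbours from $a$ to $b+1$, and let $b\mid_je'$ be the first step of one from $b$ to $e$. Then $u_j(a')=\ell_j(b+1)=u_j(b)=\ell_j(e')$. So $a'\mid_je'$ and $a\prec_je$, which proves (C2).
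\end{proof}

We come to the inverse construction. Given a colouring, define for each $b\in[n]$ the box $R_b=\prod_{j=1}^D[\ell_j(b),u_j(b)]$, where
\begin{equation}\label{eq:boxes}
\ell_j(b)=\max\bigl(\{0\}\cup\{a:a<_jb\}\bigr),\qquad
u_j(b)=\min\bigl(\{n\}\cup\{e-1:b<_je\}\bigr).
\end{equation}
Since $\ell_j(b)\le b-1$ and $u_j(b)\ge b$, the box $R_b$ contains the cube $[b-1,b]^D$.

\begin{example}
Figure~\ref{fig:pinwheel} shows the boxes of the permutation $25314$. For the $3$-permutation $(12435,34125)$, the pair $(3,4)$ has colour $3$, the four pairs in $\{1,2\}\times\{3,4\}$ have colour $2$, and the other pairs have colour $1$. Omitting the fourth interval, which is always $[0,5]$, formula~\eqref{eq:boxes} gives
\begin{gather*}
R_1=[0,1]\times[0,2]\times[0,5],\qquad R_2=[1,4]\times[0,2]\times[0,5],\\
R_3=[0,4]\times[2,5]\times[0,3],\qquad R_4=[0,4]\times[2,5]\times[3,5],\\
R_5=[4,5]\times[0,5]\times[0,5].
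\end{gather*}
\end{example}

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \b in {1,...,5}{
  \fill[black!15] (\b-1,\b-1) rectangle (\b,\b);
  \node at (\b-0.5,\b-0.5) {$\b$};
}
\draw[thick] (0,0) rectangle (1,3);
\draw[thick] (1,0) rectangle (5,2);
\draw[thick] (1,2) rectangle (4,3);
\draw[thick] (0,3) rectangle (4,5);
\draw[thick] (4,2) rectangle (5,5);
\end{tikzpicture}
\caption{The boxes $R_1,\dots,R_5$ of $25314$. Non-inversions have colour $1$ (horizontal) and inversions have colour $2$ (vertical).}
\label{fig:pinwheel}
\end{figure}

\begin{lem}\label{lem:boxes}
If $c$ is a Baxter colouring, then $R_1,\dots,R_n$ form a floorplan of $[0,n]^D$ whose colouring is $c$.
\end{lem}

\begin{proof}
We start from the following observation:
\begin{equation}\label{eq:key}
\text{if }a<_je\text{ and }a\le z\le u_j(a),\text{ then }z<_je.
\end{equation}
Indeed $z\le u_j(a)<e$. If $z\ne a$, then $c(a,z)\ne j$ by the definition of $u_j(a)$, so (C1) gives $c(z,e)=j$.

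\medskip\noindent\textbf{The interiors are disjoint.}
Taking $z=u_j(a)$ in~\eqref{eq:key}, we get
\begin{equation}\label{eq:sep}
a<_je\ \Longrightarrow\ u_j(a)\le\ell_j(e).
\end{equation}
Thus any two of the boxes are separated by the axis that colours their pair.

\medskip\noindent\textbf{The boxes cover the cube.}
Given $x\in[0,n]^D$, let $b$ be the largest index such that $\ell_k(b)\le x_k$ for all $k$. It exists because $\ell_k(1)=0$. Suppose that $x\notin R_b$, so that $u_j(b)<x_j$ for some $j$. Then $u_j(b)<n$, and $e=u_j(b)+1$ satisfies $b<_je$ and $\ell_j(e)\le e-1<x_j$. Let $k\ne j$. If $a<_ke$, then $a<b$ by~\eqref{eq:key}, and so $a<_kb$ by (C1). Hence $\ell_k(e)\le\ell_k(b)\le x_k$. The index $e$ now contradicts the maximality of $b$.

\medskip\noindent\textbf{Neighbours have the right colour.}
If $u_j(a)=\ell_j(e)=b$, then $0<b<n$, so~\eqref{eq:boxes} gives $a<_jb+1$ and $b<_je$. By (C2),
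\begin{equation}\label{eq:nb}
R_a\mid_jR_e\ \Longrightarrow\ a<_je.
\end{equation}

\medskip\noindent\textbf{The partition is generic.}
Let $W$ be a border in $x_j=t$, and let $H$ be the smallest facet containing it. The sets $L=\{a:u_j(a)=t\}$ and $U=\{e:\ell_j(e)=t\}$ are not empty. Suppose that $H\ne W$. A point of $H\setminus W$ in general position is then interior to some box $R_z$, and $\ell_j(z)<t<u_j(z)$. By~\eqref{eq:sep}, no pair formed by $z$ and an element of $L\cup U$ has colour $j$.

Take any $a\in L$ and $e\in U$, so that $a<_je$ by~\eqref{eq:nb}. Condition (C1) rules out $a<z<e$. It gives $c(z,a)=c(z,e)$ if $z<a$, and $c(a,z)=c(e,z)$ if $z>e$. As $a$ and $e$ are arbitrary, there is one axis $k$ such that either $z<_ky$ for all $y\in L\cup U$, or $y<_kz$ for all $y\in L\cup U$. By~\eqref{eq:sep}, a hyperplane $x_k=\text{const}$ has $R_z$ on one side and all these boxes $R_y$, hence also $H$, on the other. This is impossible, since $H$ meets the interior of $R_z$.

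\medskip\noindent\textbf{Conclusion.}
By~\eqref{eq:nb}, two boxes are neighbours along at most one axis, so the partition is a floorplan by Lemma~\ref{lem:tatami}. By~\eqref{eq:nb} and transitivity, $R_a\prec_jR_e$ implies $a<_je$. The converse follows, because any two blocks are comparable for some direction relation (Lemma~\ref{lem:compare}). Hence the peeling order from the origin is $R_1,\dots,R_n$, and the colouring of the floorplan is $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mP$ be a $2^{d-1}$-floorplan and $\bpi=\phi(\mP)$. As $q^0$ is the origin, block $a$ gives the point $p_a$. For $a<b$, Lemma~\ref{lem:compare}(b) says that $j=c_{\mP}(a,b)$ satisfies~\eqref{eq:digits}. Therefore
\begin{equation}\label{eq:same}
c_{\phi(\mP)}=c_{\mP}.
\end{equation}
The left side determines $\phi(\mP)$ and the right side characterises the class of $\mP$, so $\phi$ is well defined and injective on classes. Moreover, \eqref{eq:same} says that $\psi(\phi(\mP))$ is the list of direction relations of $\mP$, so $\psi$ is the inverse of $\phi$ on its image.

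This image lies in $F_n^{d-1}$. First, $\bpi$ avoids $\pa$ by~\eqref{eq:same} and Lemmas~\ref{lem:floorplan} and~\ref{lem:patterns}(a). Next, let $h<i$, and let $\mP'$ be the image of $\mP$ under the coordinate reflections that send $q^h$ to the origin. The projection $\pi_i\pi_h^{-1}$ maps the rank of a block of $\mP'$ from the origin to its rank from another corner. By Lemma~\ref{lem:compare}(b) it is carried by $c_{\mP'}$, so it avoids $\pb$ by Lemmas~\ref{lem:floorplan} and~\ref{lem:patterns}(c).

Finally, let $\bpi\in F_n^{d-1}$. By Lemmas~\ref{lem:patterns}(b) and~\ref{lem:boxes}, there is a floorplan $\mP$ with $c_{\mP}=c_{\bpi}$. Then~\eqref{eq:same} gives $\phi(\mP)=\bpi$.
\end{proof}

The proof also covers the dimensions that are not powers of two (compare~\cite[Corollary~4.2]{BMT}).

\begin{cor}
Let $m\ge2$.
\begin{itemize}
\item[(a)] Every $m$-floorplan with $n$ blocks is equivalent to a floorplan of $[0,n]^m$ in which each block contains one of the cubes $[b-1,b]^m$.
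\item[(b)] Fix $m$ of the $2^{d-1}$ positive directions. The classes of $m$-floorplans with $n$ blocks are in bijection with the elements of $F_n^{d-1}$ in which no other positive direction occurs.
\end{itemize}
\end{cor}

\begin{proof}
By Lemmas~\ref{lem:floorplan} and~\ref{lem:boxes}, these classes correspond to the Baxter colourings with colours in $[m]$, and~\eqref{eq:boxes} gives a representative as in (a). By Theorem~\ref{thm:main} and~\eqref{eq:same}, the mapping $\bpi\mapsto c_{\bpi}$ is a bijection from $F_n^{d-1}$ onto the Baxter colourings with colours in $[2^{d-1}]$. Restricting it to the $m$ chosen colours gives (b).
\end{proof}

\section*{Concluding remarks}

The proof of Lemma~\ref{lem:patterns}(b) looks only at $\pi_1,\dots,\pi_{d-1}$. Hence a $d$-permutation avoiding $\pa$ belongs to $F_n^{d-1}$ as soon as these $d-1$ permutations avoid $\pb$, and the other projections need not be tested.

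Condition (C1) also excludes triangles with three different colours. The genericity step of Lemma~\ref{lem:boxes} uses a standard observation on such colourings, familiar from proofs of Gallai's theorem that they are built by substitution from colourings with two colours~\cite{Gallai,GS}. That decomposition seems a natural route to the generating function of $D$-floorplans, which is asked for in~\cite{BMT}. We do not pursue it here.

\end{document}
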